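\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title[On the energy cascade of acoustic waves]{On the energy cascade of the acoustic 3-wave kinetic equation: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Soffer and Tran showed that the isotropic 3-wave kinetic equation for acoustic waves has global measure solutions, that these solutions begin to lose energy to $\{|p|=\infty\}$ in finite time, and that they lose all of it as $t\to\infty$. We give a short, self-contained proof of their theorem. It rests on one inequality, which follows from the concavity of $\min(p,r)$. This inequality gives the monotonicity, the rate and the completeness of the cascade. It also allows us to obtain solutions as limits of finite systems of ordinary differential equations.
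\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Wave turbulence theory describes a large collection of weakly interacting waves by a kinetic equation for the wave density $f(t,p)$; see \cite{Naz,ZLF}. When the leading resonances involve three waves, the equation is
\begin{equation}\label{WKE}
\begin{aligned}
\partial_t f&=\iint\big[R_{p,p_1,p_2}-R_{p_1,p,p_2}-R_{p_2,p,p_1}\big]\,dp_1\,dp_2,\\
R_{p,p_1,p_2}&=|V_{p,p_1,p_2}|^2\,\delta(p-p_1-p_2)\,\delta(\omega-\omega_1-\omega_2)\,(f_1f_2-ff_1-ff_2),
\end{aligned}
\end{equation}
where $f_j=f(t,p_j)$ and $\omega_j=\omega(p_j)$. We consider radial solutions in the acoustic case
\begin{equation}\label{acoustic}
p\in\mathbb{R}^3,\qquad \omega(p)=|p|,\qquad |V_{p,p_1,p_2}|^2=|p||p_1||p_2|.
\end{equation}

The Kolmogorov--Zakharov spectra describe a stationary flux of energy toward large wavenumbers. For the time-dependent problem \eqref{WKE}--\eqref{acoustic}, the cascade was established by Soffer and Tran \cite[Theorem 10]{ST}.\footnote{Statement numbers refer to the arXiv version of \cite{ST}.} They regard the energy as a measure on $[0,\infty]$, construct global solutions, and show that the energy gathers at the point $\infty$. Their method develops monotonicity estimates of Lu \cite{Lu}, Escobedo and Vel\'azquez \cite{EV}, and Kierkels and Vel\'azquez \cite{KV}.

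The predicted decay was later tested numerically in \cite{WT}. Staffilani and Tran proved a finite time cascade for mixed 3- and 4-wave equations with superlinear dispersion \cite{StT1}, and developed an $L^1_{\rm loc}$ theory for more slowly growing interaction weights \cite{StT2}. Neither result covers \eqref{acoustic}, and we know of no other proof of the theorem of \cite{ST}.

In this paper we prove that theorem, including its existence part, by an elementary argument. We take from \cite{ST} the weak formulation and the choice of a family of test functions, but none of its estimates.

\section{Comparison with earlier arguments and outline of the proof}

\subsection{Comparison with earlier arguments}
From now on $p$ denotes the modulus of the wavenumber.

\begin{itemize}
\item[\bf(R1)] The test functions $\theta_r(p)=\min(1,r/p)$ appear in \cite{ST} in the form $1-\theta_r$. There the sign of the corresponding collision kernel is found by a case analysis, and a quantitative bound is extracted from waves in the shell $[2r/3,r]$. The cascade is then deduced from sums over geometric families of shells and several arguments by contradiction. We bound the kernel on the whole quadrant $[r,\infty)^2$ instead. One value of $r$ then controls all large wavenumbers, and these steps are no longer needed.

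\item[\bf(R2)] Testing with $\min(p,r)$ to control the time integral of the square of a tail is the method of Escobedo, Mischler and Perthame \cite{EMP} for gelation in Smoluchowski's equation; Fournier \cite{Fou} gives a short version. Our use of the resulting inequality follows theirs. What makes the method apply to \eqref{WKE} is the observation that the nonlinear fragmentation term is absorbed by the coagulation term, leaving a multiple of the product kernel; see \eqref{concave}.

\item[\bf(R3)] The solutions of \cite{ST} are built with three regularization parameters, Schauder's theorem and two successive limits. We use finite quadratic systems of ordinary differential equations and one compactness argument. Discarding particles above a cutoff, and passing to the limit with a tail estimate, is classical for coagulation equations \cite{LT,Lau}. Frequency lattices were used for 3-wave computations in \cite{Con}.
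\end{itemize}

\subsection{An outline of the proof}
Let $G_t=p^3f(t,p)\,dp$ be the energy distribution, and let $e(t)=G_t([0,\infty))$ be the energy at finite wavenumbers. Formally, the mass $\int p^{-1}dG_t$ decreases at the rate $4e(t)^2$. Since it stays nonnegative, $e$ has to decay. The mass may be infinite, so we replace $1/p$ by its truncation $\theta_r/r$ and prove
\[
\frac{d}{dt}\int\theta_r\,dG_t\le-4r\,G_t([r,\infty))^2 .
\]
This keeps the energy away from $0$, and it limits the time that the energy can spend in $[r,\infty)$. These two facts give the cascade, and they are also what is needed to pass to the limit in the approximate equations. Finally, Gronwall's lemma shows that $e(t)$ never reaches zero, so the atom at infinity never stops growing.

\section{Weak formulation and statement of the main result}

\subsection{The weak formulation on the extended half line}
Let $\D$ be the set of finite nonnegative Borel measures on the compact space $[0,\infty]$, with the weak$^*$ topology. We write $\pair{\phi}{G}=\int\phi\,dG$. For a function $\phi$ on $(0,\infty)$, define a symmetric kernel $K_\phi$ on $(0,\infty)^2$ by
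\begin{equation}\label{K}
\begin{aligned}
xy\,K_\phi(x,y)={}&(x+y)^3\phi(x+y)+(x-y)^3\phi(x-y)\\
&-2x(x^2+y^2)\phi(x)-4xy^2\phi(y),\qquad x\ge y>0,
\end{aligned}
\end{equation}
where the second term is zero if $x=y$. Note that $K_1=0$. Set
\[
\Q(\phi,G)=\iint_{(0,\infty)^2}K_\phi\,dG\,dG,\qquad
L(\phi)=\sup_{0<x<y<\infty}\frac{|\phi(x)-\phi(y)|}{1/x-1/y}.
\]
For locally Lipschitz $\phi$ we have $L(\phi)=\|p^2\phi'\|_{L^\infty}$. Let
\[
\V=\{\phi\in C([0,\infty]):L(\phi)<\infty\}.
\]
By Proposition \ref{Prop:kernel} below, $K_\phi$ is bounded for $\phi\in\V$.

\begin{definition}[Weak solution]\label{Def}
A continuous map $t\mapsto G_t$ from $[0,\infty)$ to $\D$ is a weak solution of \eqref{WKE}--\eqref{acoustic} if
\begin{equation}\label{weak}
\pair{\phi}{G_t}=\pair{\phi}{G_0}+\int_0^t\Q(\phi,G_s)\,ds\qquad\text{for all }\phi\in\V,\ t\ge0.
\end{equation}
Its mass is $M(t)=\pair{1/p}{G_t}\in[0,\infty]$.
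\end{definition}

\begin{remark}[Relation with {\cite[Definition 8]{ST}}]\label{Rem:def}
In the notation of \cite{ST}, $G_t=p^3f\,d\mu=p^2g\,d\mu$. The right side of \eqref{K} is $\mathfrak H^1_\phi(x,y)$, which equals $\mathfrak H^2_\phi$ on the diagonal. Thus $\Q$ is the sum of the two collision integrals of \cite{ST}, with the same normalization. Two points of that definition have to be made explicit.

(a) The functions $\mathfrak H^j_\phi$ are defined for finite wavenumbers and vanish at $y=0$. Accordingly, we integrate over $(0,\infty)^2$, so the atoms at $0$ and $\infty$ do not collide. Parts (i)--(v) of the theorem do not depend on this convention; see Remark \ref{Rem:conv}.

(b) In \cite{ST} the test functions may depend on time and range over $C([0,\infty])$. For finite mass they may also contain a term $\psi/p$ with $\psi\in C_c([0,\infty))$. For a merely continuous $\phi$ the kernel is in general unbounded, and the collision integral has no a priori meaning. It is estimated in \cite[Proposition 12]{ST} on a dense subspace contained in $\V$, and we understand it by density. Section \ref{Sec:test} shows that \eqref{weak} implies the identity for all these test functions. The converse is immediate, so the two notions of solution agree.
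\end{remark}

\subsection{Main result}
For $r>0$ let $\theta_r(p)=\min(1,r/p)$, with $\theta_r(0)=1$ and $\theta_r(\infty)=0$. Given $G_0\in\D$, put
\[
E=G_0([0,\infty]),\qquad A_r=\pair{\theta_r}{G_0}\le E.
\]
By dominated convergence, $A_r\to G_0(\{0\})$ as $r\to0$.

\begin{theorem}[Global existence and energy cascade]\label{Thm}
For every $G_0\in\D$ there is a weak solution with initial value $G_0$. Every weak solution satisfies
\[
G_t([0,\infty])=E,\qquad M(t)\le M(0)\qquad\text{for all }t\ge0.
\]
It is a solution in the sense of \cite[Definition 8(i)]{ST}, and also of \cite[Definition 8(ii)]{ST} if $M(0)<\infty$.

If $E>0$ and $G_0(\{0\})=G_0(\{\infty\})=0$, every weak solution has the following properties.
\begin{itemize}
\item[(i)] The function $t\mapsto G_t(\{\infty\})$ is nondecreasing.

\item[(ii)] For every $t_0\ge0$ there is $t_1>t_0$ with $G_{t_1}(\{\infty\})>G_{t_0}(\{\infty\})$. Moreover, $G_t(\{0\})=0$ for all $t$, and for every $\varepsilon\in(0,1)$ there is $R_\varepsilon>0$ such that $G_t([0,R_\varepsilon))\le\varepsilon E$ for all $t$.

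\item[(iii)] Take any $r>0$ with $A_r<E$, and set $C_1=E-A_r$ and $C_2=\sqrt{A_r/r}$. Then, for all $t>0$,
\[
G_t(\{\infty\})>C_1-\frac{C_2}{\sqrt t},\qquad G_t([r,\infty])\ge C_1 .
\]
In particular, $G_t(\{\infty\})>C_1/2$ for $t\ge4C_2^2/C_1^2$.

\item[(iv)] As $t\to\infty$, $G_t\to E\delta_\infty$ in total variation, and hence weakly$^*$.
\end{itemize}
Finally, for any $E\ge0$:
\begin{itemize}
\item[(v)] The only weak solution with $G_0=E\delta_\infty$ is $G_t\equiv E\delta_\infty$.
\end{itemize}
\end{theorem}

Part (iii) is slightly stronger than its counterpart in \cite{ST}: it holds for all $t>0$, and $C_1$ can be taken arbitrarily close to $E$.

\section{Properties of the collision operator}

Besides $\theta_r$, we use the test function $\chi_R(p)=(1-p/R)_+$ for $R>0$. Both belong to $\V$, with $L(\theta_r)=r$ and $L(\chi_R)=R$.

\begin{proposition}\label{Prop:kernel}
For all $x,y\in(0,\infty)$ and every function $\phi$ on $(0,\infty)$,
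\begin{align}
|K_\phi(x,y)|&\le6L(\phi),\label{Kbound}\\
K_{\theta_r}(x,y)&\le-4r\,\one_{\{x\ge r\}}\one_{\{y\ge r\}},\label{Ktheta}\\
K_{\chi_R}(x,y)&\ge-12R\,\big(\chi_R(x)+\chi_R(y)\big).\label{Kchi}
\end{align}
\end{proposition}

\begin{proof}
By symmetry we may assume $x\ge y$. The right side of \eqref{K} equals
\[
(x+y)^3[\phi(x+y)-\phi(x)]+(x-y)^3[\phi(x-y)-\phi(x)]+4xy^2[\phi(x)-\phi(y)].
\]
Its absolute value is at most
\[
L(\phi)\Big[\frac{y(x+y)^2}{x}+\frac{y(x-y)^2}{x}+4y(x-y)\Big]
=L(\phi)\,y\Big[6x-4y+\frac{2y^2}{x}\Big]\le6L(\phi)\,xy .
\]
This proves \eqref{Kbound}.

Next, let $m(p)=p\,\theta_r(p)=\min(p,r)$ and $D(a,b)=m(a)+m(b)-m(a+b)$. Since $m$ is concave and $m(0)=0$, the function $D$ is nondecreasing in $a$ and nonnegative. Regrouping \eqref{K}, we get
\begin{equation}\label{concave}
-xy\,K_{\theta_r}(x,y)=(x+y)^2D(x,y)-(x-y)^2D(x-y,y)\ge4xy\,D(x,y).
\end{equation}
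As $D(x,y)=r$ for $x,y\ge r$, this proves \eqref{Ktheta}.

Finally, if $y\le R/2$, then $\chi_R(y)\ge1/2$ and \eqref{Kchi} follows from \eqref{Kbound}. If $y>R/2$, we drop the first two terms of \eqref{K} and use that $\chi_R$ vanishes beyond $R$:
\[
-K_{\chi_R}(x,y)\le\frac{2(x^2+y^2)}{y}\chi_R(x)+4y\chi_R(y)\le8R\chi_R(x)+4R\chi_R(y).\qedhere
\]
\end{proof}

\section{Existence of weak solutions and energy cascade}

\subsection{Existence of weak solutions}

\begin{proposition}\label{Prop:exist}
Every $G_0\in\D$ is the initial value of a weak solution.
\end{proposition}

\begin{proof}
Atoms at $0$ and $\infty$ do not enter $\Q$, so they can be removed from $G_0$ and added back to the solution. We therefore assume that $G_0$ is carried by $(0,\infty)$.

\smallskip
{\bf Step 1: A finite system.}
Let $\Lambda_n=\{1/n,2/n,\dots,n\}$, and consider
\[
\dot a_z=\sum_{x,y\in\Lambda_n}K_{\one_{\{z\}}}(x,y)\,a_xa_y,\qquad a_z(0)=G_0\big((z-\tfrac1n,z]\big),\qquad z\in\Lambda_n .
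\]
The vector field is polynomial. By \eqref{K}, a coefficient in the equation for $a_z$ can be negative only if $x=z$ or $y=z$. Hence $\dot a_z\ge0$ whenever $a\ge0$ and $a_z=0$, and the local solution stays nonnegative.

For $x,y\in\Lambda_n$, the points $|x-y|$ and $x+y$ belong to $\Lambda_n$ unless $x=y$ or $x+y>n$, respectively. So, for any function $\phi$,
\begin{equation}\label{lattice}
\frac{d}{dt}\sum_{z}\phi(z)a_z=\sum_{x,y}\Big[K_\phi(x,y)-\frac{(x+y)^3}{xy}\,\phi(x+y)\one_{\{x+y>n\}}\Big]a_xa_y .
\end{equation}
Taking $\phi=1$ gives $\sum_z a_z\le E$, so the solution is global. Define
\[
G^n_t=\sum_za_z(t)\,\delta_z+\Big(E-\sum_za_z(t)\Big)\delta_\infty\in\D .
\]
The measure $G^n_0$ is obtained by rounding each wavenumber up to the next point of $\Lambda_n\cup\{\infty\}$. Hence $G^n_0\to G_0$ weakly$^*$ and $\pair{\theta_r}{G^n_0}\le A_r$. Taking $\phi=\theta_r\ge0$ in \eqref{lattice} and using \eqref{Ktheta}, we find
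\begin{equation}\label{apriori}
\pair{\theta_r}{G^n_t}+4r\int_0^tG^n_s([r,\infty))^2\,ds\le A_r .
\end{equation}

\smallskip
{\bf Step 2: Compactness.}
Let $\V_0$ consist of the functions in $\V$ that are constant near $\infty$. It is dense in $C([0,\infty])$. If $\phi\in\V_0$ and $n$ is large, then \eqref{lattice}, applied to $\phi-\phi(\infty)$, shows that $G^n$ satisfies \eqref{weak} for this $\phi$. By \eqref{Kbound}, $t\mapsto\pair{\phi}{G^n_t}$ is then Lipschitz with constant $6L(\phi)E^2$. The measures in $\D$ of total mass $E$ form a compact metrizable space. By the Arzel\`a--Ascoli theorem, a subsequence of $G^n_t$ converges weakly$^*$ for every $t$, and the limit $G_t$ is continuous in $t$.

\smallskip
{\bf Step 3: The limit $n\to\infty$.}
Fix $\phi\in\V_0$. For $\rho>1$ let $S_\rho=(0,1/\rho)\cup(\rho,\infty)$, and choose $\zeta\in C_c((0,\infty))$ with $0\le\zeta\le1$ and $\zeta=1$ on $[1/\rho,\rho]$. The function $\zeta(x)\zeta(y)K_\phi(x,y)$ is continuous on $[0,\infty]^2$. Hence $\Q(\phi,\zeta G^n_s)\to\Q(\phi,\zeta G_s)$ for every $s$, and boundedly.

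By \eqref{Kbound}, removing the cutoff changes these quantities by at most $12L(\phi)E\,G^n_s(S_\rho)$ and $12L(\phi)E\,G_s(S_\rho)$, respectively. From \eqref{apriori} with $r=1/\rho$ and $r=\rho$, and the Cauchy--Schwarz inequality,
\[
\int_0^tG^n_s(S_\rho)\,ds\le tA_{1/\rho}+\sqrt{\frac{tE}{4\rho}} .
\]
This tends to $0$ as $\rho\to\infty$, uniformly in $n$. Also $\int_0^tG_s(S_\rho)\,ds\to0$, because $S_\rho$ decreases to the empty set. Letting $n\to\infty$ and then $\rho\to\infty$, we obtain \eqref{weak} for $\phi\in\V_0$.

For a general $\phi\in\V$, apply this to $\phi(\min(p,R))\in\V_0$ and let $R\to\infty$. These functions converge uniformly to $\phi$. Their kernels converge pointwise and are bounded by $6L(\phi)$, so dominated convergence gives \eqref{weak}.
\end{proof}

\subsection{Cascade of the energy toward $\{\infty\}$}

\begin{proposition}\label{Prop:cascade}
Let $G$ be any weak solution and let $e(t)=G_t([0,\infty))$. Then $G_t([0,\infty])=E$, and the functions $e$ and $M$ are nonincreasing. For all $r,R,t>0$,
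\begin{gather}
G_t([0,r))\le A_r,\label{low}\\
e^{-24REt}\pair{\chi_R}{G_0}\ \le\ e(t)\ \le\ A_r+\frac12\sqrt{\frac{A_r}{rt}} .\label{twosided}
\end{gather}
\end{proposition}

\begin{proof}
The choice $\phi=1$ gives the conservation of energy. The choice $\phi=\theta_r$ and \eqref{Ktheta} give, for $0\le s\le t$,
\begin{equation}\label{key}
\pair{\theta_r}{G_t}+4r\int_s^tG_\tau([r,\infty))^2\,d\tau\le\pair{\theta_r}{G_s}.
\end{equation}
In particular $\pair{\theta_r}{G_t}$ is nonincreasing, and \eqref{low} follows. Since $\theta_r\uparrow\one_{[0,\infty)}$ as $r\to\infty$ and $\theta_r/r\uparrow1/p$ as $r\to0$, the functions $e$ and $M$ are nonincreasing as well.

For $\tau\le t$ we therefore have $G_\tau([r,\infty))\ge e(\tau)-A_r\ge e(t)-A_r$. Inserting this in \eqref{key} with $s=0$ yields
\[
4rt\,\big(e(t)-A_r\big)_+^2\le A_r ,
\]
which is the upper bound in \eqref{twosided}.

By \eqref{weak} and \eqref{Kchi}, the Lipschitz function $u(t)=\pair{\chi_R}{G_t}$ satisfies $u'\ge-24RE\,u$ almost everywhere. Since $e\ge u$, the lower bound follows.
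\end{proof}

\begin{remark}
If $M(0)<\infty$, then $A_r\le rM(0)$. Letting $r\to0$ in \eqref{twosided} gives
\[
G_t(\{\infty\})\ge E-\tfrac12\sqrt{M(0)/t}.
\]
\end{remark}

\begin{remark}\label{Rem:conv}
The proof of Proposition \ref{Prop:cascade} is unchanged if the kernels are extended to $[0,\infty]^2$ in any way that preserves $K_1=0$, $K_{\theta_r}\le0$ and \eqref{Kchi}. For example, one may let the atom at infinity act on finite waves through the limits of the kernels as $x\to\infty$. Parts (i)--(v) use only this proposition.
\end{remark}

\subsection{Larger classes of test functions}\label{Sec:test}
This subsection completes the comparison in Remark \ref{Rem:def}(b). It is not used in the proof of (i)--(v).

\begin{proposition}\label{Prop:test}
Let $G$ be a weak solution and let $\eta,\psi\in C^1([0,t];C([0,\infty]))$. Assume that $\sup_sL(\eta(s))<\infty$, that $\psi$ vanishes for $p\ge R$ for some finite $R$, and that $\psi=0$ if $M(0)=\infty$. Then $\phi=\eta+\psi/p$ satisfies
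\begin{equation}\label{weakt}
\pair{\phi(t)}{G_t}-\pair{\phi(0)}{G_0}=\int_0^t\big[\pair{\partial_s\phi(s)}{G_s}+\Q(\phi(s),G_s)\big]\,ds,
\end{equation}
and all the integrals converge absolutely.
\end{proposition}

\begin{proof}
First let $M(0)<\infty$ and $\phi=\psi/p$, with $\psi$ independent of time. If $\psi$ is Lipschitz, then $L(\phi)<\infty$. We apply \eqref{weak} to $\phi(\max(p,\delta))\in\V$ and let $\delta\to0$. Dominated convergence applies by \eqref{Kbound} and $M(s)\le M(0)$, so \eqref{weak} holds for $\phi$.

For continuous $\psi$, formula \eqref{K} gives
\begin{equation}\label{Kpsi}
|K_{\psi/p}(x,y)|\le\|\psi\|_\infty\Big(\frac{6R^2}{xy}+4\Big).
\end{equation}
The integral of the last factor against $G_s\otimes G_s$ is at most $6R^2M(0)^2+4E^2$. Hence \eqref{weak} extends to $\psi/p$ by uniform approximation of $\psi$. In particular, $\pair{\psi/p}{G_s}$ is continuous in $s$.

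Now let $\phi$ be as in the statement. For a partition $(t_j)$ of $[0,t]$, applying \eqref{weak} to $\phi(t_j)$ gives
\[
\pair{\phi(t_{j+1})}{G_{t_{j+1}}}-\pair{\phi(t_j)}{G_{t_j}}
=\int_{t_j}^{t_{j+1}}\big[\pair{\partial_s\phi(s)}{G_{t_{j+1}}}+\Q(\phi(t_j),G_s)\big]\,ds .
\]
Sum over $j$ and let the mesh tend to $0$. The continuity of $G$ and the bounds \eqref{Kbound} and \eqref{Kpsi} give \eqref{weakt} by dominated convergence.
\end{proof}

The functions $\eta$ allowed here are dense in $C^1([0,t];C([0,\infty]))$. Every term of \eqref{weakt} other than the collision term is continuous for the norm of this space. Therefore the time-integrated collision term has a unique continuous extension to the whole space, and \eqref{weakt} holds for that extension.

\subsection{Proof of Theorem \ref{Thm}}
Existence is Proposition \ref{Prop:exist}. The statements on energy and mass are in Proposition \ref{Prop:cascade}, and the classes of test functions are treated in Section \ref{Sec:test}. Since $G_t(\{\infty\})=E-e(t)$ and $e$ is nonincreasing, (i) holds. So does (v), where $e(0)=0$.

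Assume now that $E>0$ and $G_0(\{0\})=G_0(\{\infty\})=0$. Then $A_r>0$ for all $r$, and $A_r\to0$ as $r\to0$. Part (iii) follows at once from \eqref{low} and the upper bound in \eqref{twosided}.

That upper bound also gives $\limsup_{t\to\infty}e(t)\le A_r$ for every $r$, so $e(t)\to0$. The total variation of $G_t-E\delta_\infty$ is $2e(t)$, which proves (iv).

For (ii), choose $R$ with $\pair{\chi_R}{G_0}>0$. The lower bound in \eqref{twosided} gives $e(t_0)>0$. Since $e(t)\to0$, there is $t_1>t_0$ with $e(t_1)<e(t_0)$. Finally, \eqref{low} gives $G_t(\{0\})=0$, and we may take for $R_\varepsilon$ any $r$ with $A_r\le\varepsilon E$. \qed

\end{document}
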